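\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\g}{\mathfrak g}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\I}{\mathcal I}
\newcommand{\End}{{\rm End}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\cp}{\mathbin{\square}}

\begin{document}

\title{\bf The Lie algebras $\SL_n(\mathbb C)$\\ and the Cartesian products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin and Terwilliger attached to the hypercube $H(N,2)$ an action of $\SL_4(\mathbb C)$, and identified the resulting module with the homogeneous polynomials of degree $N$ in four variables. We extend their theorem to every finite connected graph and every tensor power $k\geq 3$. The adjacency maps and distance maps on the $k$th tensor power of the standard module have a distinguished irreducible submodule $\Lambda$, on which they generate a Lie algebra $\g$. We prove that $\g$ contains $\SL(\Lambda)$ if and only if the graph is prime for the Cartesian product. In general, $[\g,\g]$ is a direct sum of special linear Lie algebras, and $\Lambda$ is a tensor product of spaces of homogeneous polynomials whose degrees count the prime factors. The bound $k\geq3$ is best possible. For $k=3$, the hypercubes are the only graphs that give $\SL_4(\mathbb C)$, and the nonbinary Hamming graphs are the only graphs that give $\SL_5(\mathbb C)$.
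\end{abstract}

\section{Introduction}

The subconstituent algebra $T$ of a distance-regular graph \cite{tSub} acts on the standard module $V$ and depends on a base vertex. In \cite{S3}, Terwilliger proposed to study instead six maps on $V^{\otimes3}$, together with an irreducible submodule that he called fundamental. Martin and Terwilliger \cite{MT} carried out this program for the hypercube $H(N,2)$. In their main theorem the six maps give an action of $\SL_4(\mathbb C)$, and there are isometric module isomorphisms
\begin{align}\label{eq:MT}
P_N\to\Fix(G)\to T.
\end{align}
Here $P_N$ is the space of homogeneous polynomials of degree $N$ in four variables, and $\Fix(G)\subseteq V^{\otimes3}$ is the fixed space of the automorphism group $G$.
\medskip

\noindent We will see that the first isomorphism in \eqref{eq:MT} is a special case of a theorem about all connected graphs, with no assumption of regularity or symmetry. The degree $N$ counts the factors in $H(N,2)=K_2\cp\cdots\cp K_2$, and the number four is the dimension of the fundamental module of $K_2$. Here is a summary.
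\medskip

\noindent Fix $k\geq3$ and a connected graph $\Gamma$. On $V^{\otimes k}$, let $A_i$ be the adjacency map in the $i$th factor, and let $D_{i,j}$ multiply a tuple of vertices by the distance between its $i$th and $j$th entries. The $k$th tensor power of the Perron vector generates an irreducible module $\Lambda=\Lambda(\Gamma)$. Let $\g$ be the Lie algebra generated by the $A_i$ and $D_{i,j}$ on $\Lambda$. We first prove that
\begin{align*}
\SL(\Lambda)\subseteq\g\quad\hbox{if and only if}\quad \Gamma\hbox{ is prime for the Cartesian product.}
\end{align*}
Next, write $\Gamma$ as a Cartesian product of prime graphs. Suppose that the fundamental modules of the factors fall into isomorphism types $W_1,\ldots,W_s$, with multiplicities $N_1,\ldots,N_s$. We prove that
\begin{align*}
[\g,\g]\cong\bigoplus_{c=1}^s\SL(W_c),\qquad\qquad
\Lambda\cong\bigotimes_{c=1}^sP_{N_c}(W_c),
\end{align*}
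where $P_N(W)$ is the space of homogeneous polynomials of degree $N$ in a basis of $W$. The second isomorphism is an isometry.
\medskip

\noindent We then show that $\Lambda=\Fix(G)$ whenever each prime factor is complete or has at most $k$ vertices. This covers all Hamming graphs $H(N,q)$ and all $k\geq 3$. For $k=3$ and $q\geq3$ we obtain \eqref{eq:MT} with $\SL_5(\mathbb C)$ and five variables. We also obtain a converse to the theorem of Martin and Terwilliger: for $k=3$, no connected graph other than a hypercube gives $\SL_4(\mathbb C)$. Our structure theorem is false for $k=2$, and in general it is false with $\Fix(G)$ in place of $\Lambda$; see Remark \ref{rem:sharp}.
\medskip

\noindent Besides \cite{MT}, the closest earlier results are the following. For $k=3$ and $q\geq3$, Terwilliger \cite[Section~11]{S3} showed that the fundamental module of $H(N,q)$ has dimension $\binom{N+4}{4}$, and he computed the action of the six maps on a basis. In \cite{so6} he obtained a quantum analog of \cite{MT} for the 2-homogeneous bipartite distance-regular graphs. For $\Gamma=K_2$ our generators are Pauli operators up to affine changes, and the Lie algebras that such operators generate are classified in \cite{KWKB}.
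\medskip

\noindent Our proof uses several known ideas. Testing a Lie subalgebra on the tensor square of a module goes back to Dynkin; see \cite{ZZ}. In our setting the tensor square belongs to the graph $\Gamma\cp\Gamma$. The matrix unit argument in Section 4 is of a kind familiar from root-graded Lie algebras \cite{BM}. The comparison of distances in Lemma \ref{lem:rect} is suggested by the Djokovi\'c--Winkler relation, which underlies Feder's description of the prime factors of a graph \cite{feder}. That description is used in \cite{CGGP} to recognize Cartesian products by computations with 6-tuples of vertices. We have only triples and a restricted set of linear operations, so in Sections 5--7 we construct the factorization directly.
\medskip

\noindent Theorems \ref{thm:prime}, \ref{thm:main}, \ref{thm:fix} are our main results.

\section{Preliminaries}

All vector spaces are over $\mathbb C$. All graphs are finite, simple and connected, with at least two vertices. Let $\Gamma$ be a graph with vertex set $X$, adjacency relation $\sim$, distance function $\partial$ and diameter $d$. An {\it arc} is an ordered pair of adjacent vertices. For $y,x\in X$ let $\gamma(y,x)$ be the number of geodesics from $y$ to $x$, and put
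\begin{align*}
\I(y,x)&=\{z\in X\mid\partial(y,z)+\partial(z,x)=\partial(y,x)\},\\
\I_j(y,x)&=\{z\in\I(y,x)\mid\partial(y,z)=j\}.
\end{align*}
A set of vertices is {\it convex} if it contains $\I(y,x)$ whenever it contains $y,x$. In a Cartesian product $\Gamma'\cp\Gamma''$, two vertices are adjacent when they are equal in one coordinate and adjacent in the other. A graph is {\it prime} if it is not a Cartesian product of two graphs. Every graph is a Cartesian product of prime graphs.
\medskip

\noindent Let $W$ be a finite-dimensional Hilbert space, and write $b^*$ for the adjoint of $b\in\End(W)$. A Lie subalgebra of $\End(W)$ that is closed under adjoints is reductive. Let $P_N(W)$ be the component of degree $N$ in the symmetric algebra of $W$. The elements of $\End(W)$ act on it as derivations, and it is irreducible for $\SL(W)$. We give it the Hermitian form for which the monomials $w_1^{r_1}w_2^{r_2}\cdots$ in an orthonormal basis are orthogonal, with square norm $r_1!r_2!\cdots$. Then
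\begin{align}\label{eq:sym}
v_1\cdots v_N\mapsto(N!)^{-1/2}\sum_{\pi\in S_N}v_{\pi(1)}\otimes\cdots\otimes v_{\pi(N)}
\end{align}
is an isometric module isomorphism from $P_N(W)$ to the symmetric tensors in $W^{\otimes N}$. We will need the following standard fact.

\begin{lemma}\label{lem:casimir}
Let $\g\subseteq\End(W)$ be a Lie algebra that is closed under adjoints and acts irreducibly. Assume that the largest eigenvalue of some self-adjoint $h\in\g$ is simple, with eigenvector $w$. Let $\{b_a\}$ be a basis of $\g$ that is orthonormal for ${\rm tr}(bc^*)$. Then $\Omega=\sum_ab_a\otimes b_a^*$ is self-adjoint, and the eigenspace for its largest eigenvalue is the submodule of $W\otimes W$ generated by $w\otimes w$.
\end{lemma}
\begin{proof}
The map $\Omega$ does not depend on the orthonormal basis, and $\{b_a^*\}$ is another such basis. So $\Omega^*=\Omega$. Choose a Cartan subalgebra containing $h$, and positive roots for which $h$ is dominant. Let $\delta$ be half their sum. Then $w$ is a highest-weight vector, say of weight $\lambda$. On an irreducible submodule of $W\otimes W$ with highest weight $\nu$, the Casimir formula gives $2\Omega=(\nu,\nu+2\delta)-2(\lambda,\lambda+2\delta)$. The weight $\nu=2\lambda$ occurs once, and every other $\nu$ gives a smaller value \cite[Sections~13.4, 22]{hum}.
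\end{proof}

\section{The fundamental module}

In this section we introduce our main objects. Fix $k\geq3$. Let $V$ be the vector space with orthonormal basis $X$, and let $\sf A$ be the adjacency map. The largest eigenvalue of $\sf A$ is simple, and has a unit eigenvector $\rho=\sum_x\rho(x)x$ with positive coefficients. We regard the tuples in $X^k$ as an orthonormal basis of $V^{\otimes k}$.

\begin{definition}
For $1\leq i\leq k$, let $A_i$ act as $\sf A$ on the $i$th factor of $V^{\otimes k}$. For $i\neq j$, let $D_{i,j}$ multiply the tuple $(x_1,\ldots,x_k)$ by $\partial(x_i,x_j)$. Let $\mathcal A$ be the unital algebra generated by these maps. The {\it fundamental module} is $\Lambda=\Lambda(\Gamma)=\mathcal A\rho^{\otimes k}$. Let $\g\subseteq\End(\Lambda)$ be the Lie algebra generated by the restrictions of the $A_i$ and $D_{i,j}$.
\end{definition}

\noindent A module isomorphism is understood to intertwine the maps $A_i$, $D_{i,j}$. If $k=3$ and $\Gamma$ is $Q$-polynomial, then $\Lambda$ is the fundamental module of \cite{S3}. For $H(N,2)$, the six maps of \cite{MT} are the $A_i$ and the $NI-2D_{i,j}$.
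\medskip

\noindent The {\it weight} of a tuple is its array of distances $(\partial(x_i,x_j))_{i,j}$. The algebra $\mathcal A$ contains the following operations.
\begin{itemize}
\item {\it Filter}: multiply each tuple by a prescribed function of its weight.
\item {\it Step}: replace the $i$th entry by the sum of its neighbors.
\item {\it Scatter}: replace the $i$th entry $z$ by $\rho(z)\sum_w\rho(w)w$. This is a polynomial in $A_i$.
\item {\it Copy}: replace $x_i$ by $x_j$ and multiply by $\rho(x_i)\rho(x_j)>0$. This is a scatter followed by a filter.
\end{itemize}
By inserting filters and adding, we may multiply the terms arising in a sequence of operations by any function of the weights of all the intermediate tuples.
\medskip

\noindent Filtering $\rho^{\otimes k}$ shows that the common eigenspaces $\Lambda_\beta$ of the $D_{i,j}$ on $\Lambda$ are indexed exactly by the weights $\beta$ of tuples. Write $\g_\beta$ for the common eigenspaces of the ${\rm ad}\,D_{i,j}$ on $\g$. Let $G$ be the automorphism group of $\Gamma$, and let $\Fix(G)$ be its fixed space in $V^{\otimes k}$.

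\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[\rm(i)] $\Lambda$ is irreducible and contained in $\Fix(G)$.
\item[\rm(ii)] The permutations of the $k$ tensor factors preserve $\Lambda$, normalize $\g$, and fix $\Lambda_0$ pointwise.
\item[\rm(iii)] $\Lambda(\Gamma'\cp\Gamma'')$ is the submodule of $\Lambda(\Gamma')\otimes\Lambda(\Gamma'')$ generated by $\rho'^{\otimes k}\otimes\rho''^{\otimes k}$, where each generator $M$ acts as $M\otimes I+I\otimes M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\mathcal A$ is closed under adjoints and contains the orthogonal projection onto $\mathbb C\rho^{\otimes k}$. So for each submodule of $\Lambda$, either it or its orthogonal complement contains $\rho^{\otimes k}$. Thus $\Lambda$ is irreducible. The group $G$ fixes $\rho$ and commutes with $\mathcal A$, which gives (i). The permutations in (ii) fix $\rho^{\otimes k}$ and the constant tuples, and they permute the generators. Finally, in a Cartesian product the adjacency maps add, the distances add, and the Perron vectors multiply.
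\end{proof}

\section{A condition for $\g$ to contain $\SL(\Lambda)$}

Let $\alpha_i$ be the weight of a tuple with $i$th entry $x$ and all other entries $y$, where $\partial(x,y)=d$. Since $k\geq3$, the weights $\alpha_1,\ldots,\alpha_k$ are distinct. In this section we show that a single element of $\g$ with one of these weights forces $\SL(\Lambda)\subseteq\g$. We then show how to detect such an element in $\Gamma\cp\Gamma$.

\begin{proposition}\label{prop:crit}
If $\g_{\alpha_i}\neq0$ for some $i$, then $\SL(\Lambda)\subseteq\g$.
\end{proposition}
\begin{proof}
We first construct matrix units. By symmetry there exists $0\neq b\in\g_{\alpha_1}$. If $\beta$ and $\beta+\alpha_1$ are weights of tuples, then $\beta_{1,j}=0$ for all $j$, so $\beta=0$. Hence $b$ maps $\Lambda_0$ into $\Lambda_{\alpha_1}$ and kills the other weight spaces. It follows that $[[b,b^*],b(b^*b)^r]=2b(b^*b)^{r+1}$, so $bf(b^*b)\in\g$ for every polynomial $f$. We may therefore assume that $b_0=b^*b$ is a nonzero orthogonal projection.

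For $1\leq i\leq k$ let $b_i\in\g_{\alpha_i}$ be the conjugate of $b$ by the transposition $(1\,i)$, with $b_1=b$. By Lemma \ref{lem:basic}(ii) we have $b_i^*b_j=\delta_{i,j}b_0$ and $b_ib_0=b_i$ for $0\leq i,j\leq k$. So the maps $E_{i,j}=b_ib_j^*$ multiply as matrix units. Since $\g$ contains $b_i,b_i^*$ for $i\geq1$, it contains $E_{i,j}$ and $E_{i,i}-E_{j,j}$ for all $i\neq j$.

Put $E_i=E_{i,i}$ and $E_\infty=I-\sum_{i=0}^kE_i$. For distinct $h,i\in\{0,\ldots,k,\infty\}$ put $\g_{h,i}=\g\cap E_h\End(\Lambda)E_i$. Since $k\geq3$, the span of the $E_i-E_j$ $(0\leq i,j\leq k)$ acts on the off-diagonal blocks by distinct nonzero characters. So $\g$ is the sum of the $\g_{h,i}$ and a block diagonal subalgebra. The latter normalizes each $\g_{h,i}$. Thus the $\g_{h,i}$ generate, as a Lie algebra, an ideal $\mathfrak s$ of $\g$.

Next we show that $\mathfrak s$ acts irreducibly. As $\g$ is reductive, we can write $\g=\mathfrak s\oplus\mathfrak c$ and $\Lambda=W\otimes U$, where $W,U$ are irreducible for the ideals $\mathfrak s,\mathfrak c$. Split each generator into its components in $\mathfrak s$ and $\mathfrak c$. We have $b_i\in\mathfrak s$ and $[D_{i,j},b_i]=db_i$, so the component of $D_{i,j}$ on $W$ has two eigenvalues that differ by $d$. But $D_{i,j}$ is diagonalizable with spectrum in $[0,d]$, so its component on $U$ is scalar. The components of the $A_i$ on $U$ commute. Hence $\mathfrak c$ acts on $U$ by commuting maps, and $\dim U=1$.

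Now consider a product $c=c_r\cdots c_1$ with $c_t\in\g_{h_t,h_{t-1}}$ and $h_0=0$. We claim that
\begin{align*}
cE_{0,l}\in\g\qquad\qquad(0\leq l\leq k,\quad l\neq h_r).
\end{align*}
This is clear for $r=0$. For mutually distinct $h,i,j$ we have $\g_{h,i}\g_{i,j}\subseteq\g_{h,j}$, because here the product equals the bracket. For $r\geq1$ choose $l'\in\{0,\ldots,k\}\setminus\{h_r,h_{r-1}\}$. Induction gives $cE_{0,l'}\in\g$, and for $l\neq l'$ we multiply by $E_{l',l}$. This proves the claim.

By Burnside's theorem applied to $\mathfrak s$, the products $c$ with $h_r\neq0$ span $(I-E_0)\End(\Lambda)E_0$. Taking $l=0$, we see that $\g$ contains this block and its adjoint. These two blocks generate $\SL(\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:square}
Let $\alpha$ be one of $\alpha_1,\ldots,\alpha_k$. If $\Lambda(\Gamma\cp\Gamma)$ contains a nonzero vector of $\Lambda_\alpha\otimes\Lambda_0+\Lambda_0\otimes\Lambda_\alpha$, then $\SL(\Lambda)\subseteq\g$.
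\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:casimir} with $h=\sum_iA_i$ and a basis of weight vectors. By Lemma \ref{lem:basic}(iii), $\Lambda(\Gamma\cp\Gamma)$ is the eigenspace for the largest eigenvalue $\kappa$ of $\Omega$, and it consists of symmetric tensors. Write the given vector as $u'+u''$ according to the two summands. By symmetry $u'\neq0$.

Suppose that $\g_\alpha=0$. Then $\langle\Omega u'',u'\rangle=0$, so $\langle\Omega u',u'\rangle=\kappa\Vert u'\Vert^2$. As $\kappa$ is the largest eigenvalue, $u'\in\Lambda(\Gamma\cp\Gamma)$. But $u'$ is not symmetric. So $\g_\alpha\neq0$, and Proposition \ref{prop:crit} applies.
\end{proof}

\section{Good pairs and bad pairs}

In Sections 5--7 we take $k=3$. In the present section, the vertices and the symbols $\partial,\rho,\mathcal A$ refer to $\Gamma\cp\Gamma$.
\medskip

\noindent A {\it layer} is a set $X\times\{o\}$ or $\{o\}\times X$ with $o\in X$. A layer is convex, and a step that leaves it increases the distance to each of its vertices. A pair of vertices is {\it aligned} if some layer contains both. We represent a pair $(y,x)$ by the tuple $\omega(y,x)=(y,x,y)$, whose third entry we call the {\it probe}.

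\begin{definition}
Let $\mathcal M$ be the set of vectors in $\Lambda(\Gamma\cp\Gamma)$ that are nonnegative linear combinations of the $\omega(y,x)$ with $(y,x)$ aligned. An aligned pair is {\it good} if it has a positive coefficient in some vector of $\mathcal M$. Otherwise it is {\it bad}.
\end{definition}

\noindent Since $\mathcal M$ is closed under addition, we can fix $u\in\mathcal M$ in which every good pair has a positive coefficient. Our goal is to show that if $\Gamma$ is prime then there are no bad pairs.

\begin{lemma}\label{lem:moves}
Every pair at distance at most one is good. If $(y,x)$ is good and $m=\partial(y,x)$, then the following hold.
\begin{enumerate}
\item[\rm(i)] $(x,y)$ is good.
\item[\rm(ii)] Let $y'$ be equal or adjacent to $y$, with $\partial(y',x)\leq m$. Let $x'\sim x$ satisfy $\partial(y,x')\leq m$ or $\partial(y',x')\leq\partial(y',x)$. Then $(y,x')$ and $(y',x')$ are good.
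\item[\rm(iii)] Let $y'\sim y$ and $x'\sim x$ satisfy $\partial(y',x')=m$ and $\partial(y,x')=\partial(y',x)=m+1$. Then $(y',x')$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first assertion, filter $\rho^{\otimes3}$. For (i), apply three copy operations to $u$. For (ii) and (iii), move the probe to $y'$, step $x$ to $x'$, filter by the stated conditions, and copy to reach $\omega(y,x')$ or $\omega(y',x')$. These operations have nonnegative coefficients, so it suffices to check that they take aligned pairs to aligned pairs.

Choose a layer containing $y,x$. In (ii), the conditions force $y'$ and then $x'$ into this layer. In (iii), if exactly one of $y',x'$ leaves the layer then $\partial(y',x')=m+2$, which is excluded. If both leave, then $\partial(y',x')=m$ forces them into the same parallel layer.
\end{proof}

\noindent Consider a triple $(y,x,x')$ with $x\sim x'$. We call it
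\begin{itemize}
\item {\it outward} if $\partial(y,x')=\partial(y,x)+1$;
\item {\it split} if $(y,x)$ is aligned and $(y,x')$ is not;
\item {\it critical} if $(y,x)$ is good and $(y,x')$ is bad.
\end{itemize}
Up to an exchange of coordinates, a split triple has the form
\begin{align}\label{eq:split}
y=(y_1,o),\qquad x=(x_1,o),\qquad x'=(x_1,o'),\qquad\quad o\sim o'.
\end{align}
So it is outward. A critical triple is outward by Lemma \ref{lem:moves}(ii), and so it lies in a layer. Call a real function $\psi$ on the outward triples {\it admissible} if some element of $\mathcal A$ sends $\omega(y,x)\mapsto\sum_{x'}\psi(y,x,x')\omega(y,x')$ for all $y,x$. The admissible functions form a real vector space.

\begin{lemma}\label{lem:test}
Let $\psi$ be admissible, zero on the split triples, and nonnegative on the critical triples. Then $\psi$ is zero on the critical triples.
\end{lemma}
\begin{proof}
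Let $u'$ be the image of $u$ under the corresponding element of $\mathcal A$. Only aligned pairs occur in $u'$. The coefficient of a bad pair $(y,x')$ is a combination, with positive coefficients, of the values of $\psi$ on the critical triples $(y,x,x')$. So $u'+Cu\in\mathcal M$ for large $C$. Hence every bad pair has coefficient zero in $u'$.
\end{proof}

\noindent Put $s_j(y,x)=\sum_{z\in\I_j(y,x)}\gamma(y,z)^2$. In particular $s_1(y,x)=|\I_1(y,x)|$.

\begin{lemma}\label{lem:count}
For a critical triple $(y,x,x')$ and $j\geq1$,
\begin{align*}
s_j(y,x')=s_j(y,x)+j^2s_{j-1}(y,x).
\end{align*}
\end{lemma}
\begin{proof}
Let the probe take $j$ steps to $\I_j(y,x)$ and $j$ steps back to $y$. This multiplies $\omega(y,x)$ by $s_j(y,x)$. We may do so before or after an outward step, so the square of the difference of the two sides is admissible. For a split triple \eqref{eq:split} we have $\I(y,x')=\I(y_1,x_1)\times\{o,o'\}$, and $\gamma(y,(z,o'))=j\gamma(y,(z,o))$ when $\partial(y_1,z)=j-1$. So the two sides agree on split triples. Now apply Lemma \ref{lem:test}.
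\end{proof}

\noindent To an arc $(w,w')$ we attach the function $\epsilon(v)=\partial(v,w')-\partial(v,w)$. Its values lie in $\{-1,0,1\}$, and reversing the arc changes its sign.

\begin{lemma}\label{lem:rect}
Let $(y,x,x')$ be critical.
\begin{enumerate}
\item[\rm(i)] For every arc, $\epsilon(x)\in\{\epsilon(y),\epsilon(x')\}$.
\item[\rm(ii)] The layer of the triple contains a vertex $y'$ such that for all $w$,
\begin{align*}
\partial(y',w)-\partial(y,w)=\partial(x',w)-\partial(x,w).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=\partial(y,x)$. By Lemma \ref{lem:count} with $j=1$, there exists $y'\in\I_1(y,x')\setminus\I_1(y,x)$. Thus $\partial(y',x')=m$ and $\partial(y',x)\geq m$. If $\partial(y',x)=m$, then $(y,x')$ is good by Lemma \ref{lem:moves}(ii). So $\partial(y',x)=m+1$, and $(y',x')$ is good by Lemma \ref{lem:moves}(iii). The pair $(y',x)$ is bad, since otherwise Lemma \ref{lem:moves}(ii) would again make $(y,x')$ good. View $y,x,x',y'$ as the corners of a rectangle, in cyclic order. We have shown that each corner is the middle entry of a critical triple whose other entries are the two neighboring corners.

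For distinct $a,b\in\{-1,0,1\}$ define, on all outward triples,
\begin{align*}
\psi_{a,b}(y,x,x')=\rho(y)^2\sum\rho(w)\rho(w')\bigl(\epsilon(x')-\epsilon(x)\bigr),
\end{align*}
where the sum is over the arcs $(w,w')$ with $\epsilon(x)=a$ and $\epsilon(y)=b$. We check that $\psi_{a,b}$ is admissible. We have $\epsilon(x')-\epsilon(x)=\phi(w')-\phi(w)$, where $\phi=\partial(x',\cdot)-\partial(x,\cdot)$. To obtain the terms with $\phi(w')$, scatter the probe to $w$, step it to $w'$, step $x$ to $x'$, and copy $y$ onto the probe. The numbers $\epsilon(x),\epsilon(y),\phi(w')$ are determined by the weights of the intermediate tuples. To obtain the terms with $\phi(w)$, let the probe visit $w'$ first and $w$ second.

The function $\psi_{a,b}$ vanishes on a split triple \eqref{eq:split}. Indeed, an arc that changes the second coordinate has $\epsilon(x)=\epsilon(y)$, and an arc that changes the first has $\epsilon(x')=\epsilon(x)$.

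No term of $\psi_{1,b}$ is positive. By Lemma \ref{lem:test} applied to $-\psi_{1,b}$, all these terms vanish on critical triples. This gives (i) when $\epsilon(x)=1$, and by reversal when $\epsilon(x)=-1$. Now suppose that on a critical triple, some arc has $\epsilon(x)=0$, $\epsilon(y)=1$, $\epsilon(x')=-1$. The cases just proved give $\epsilon(y')=1$ at the corner $y$, and $\epsilon(y')=-1$ at the corner $x'$. This is impossible. So on critical triples no term of $\psi_{0,1}$ is negative, and all its terms vanish by Lemma \ref{lem:test}. Together with reversal, this completes (i).

By (i), each corner of the rectangle has the same value of $\epsilon$ as a neighboring corner. Therefore $\epsilon(x)+\epsilon(y')=\epsilon(x')+\epsilon(y)$ for every arc. So the difference of the two sides in (ii) does not depend on $w$. It vanishes at $w=x$.
\end{proof}

\section{The bad pairs at minimum distance}

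In this section and the next, we assume that a bad pair exists. Let $n\geq2$ be the least distance of a bad pair, and call a bad pair {\it minimal} if it has distance $n$. We will show that the interval of a minimal pair is a parallelotope.
\medskip

\noindent We work inside a layer, which we identify with $\Gamma$. There every pair is good or bad. Until the end of Section 7, we identify $x\in X$ with the function $\partial(x,\cdot)\in\mathbb Z^X$. Sums and differences of vertices are taken in $\mathbb Z^X$. For the maximum norm we have $\partial(x,y)=\Vert x-y\Vert$, and
\begin{align}\label{eq:eval}
v(z)=\Vert v\Vert\qquad\hbox{whenever }z\in X\hbox{ and }z+v\in X.
\end{align}
The letters $e,f$ will denote vectors of norm one.

\begin{lemma}\label{lem:rules}
Let $y,x,x+e\in X$.
\begin{enumerate}
\item[\rm(i)] Assume that $y+e\in X$. Then $\partial(y,x+e)=\partial(y+e,x)=\partial(y,x)+1$. Moreover $(y,x)$ is good if and only if $(y+e,x+e)$ is good, and $(y,x+e)$ is good if and only if $(y+e,x)$ is good.
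\item[\rm(ii)] If $(y,x)$ is good and $(y,x+e)$ is bad, then $y+e\in X$.
\item[\rm(iii)] If $(y,x)$ is bad and $x+e\notin\I(y,x)$, then $(y,x+e)$ is bad.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the distances come from \eqref{eq:eval}, and the two equivalences from Lemma \ref{lem:moves}(iii) and (ii) respectively. Item (ii) restates Lemma \ref{lem:rect}(ii). Item (iii) holds because critical triples are outward.
\end{proof}

\noindent For a minimal pair $(y,x)$ put $Q=\I(y,x)$, and put $\overline v=y+x-v$ for $v\in Q$.

\begin{lemma}\label{lem:antipode}
For every $v\in Q$ we have $\overline v\in Q$, the pair $(v,\overline v)$ is minimal, and $\I(v,\overline v)=Q$. The subgraph induced on $Q$ is convex, bipartite, and regular of valency $n$.
\end{lemma}
\begin{proof}
The set $Q$ consists of the vertices at which the function $y+x$ equals $n$. So $\I(v,\overline v)=Q$ as soon as $\overline v$ is a vertex at distance $n$ from $v$. The first assertion holds for $v=x$. Assume that it holds for $v$, and let $v'\in Q$ be adjacent to $v$. Then $\partial(\overline v,v')=n-1$, so $(\overline v,v',v)$ is critical. By Lemma \ref{lem:rules}(i),(ii), $\overline{v'}=\overline v+v-v'$ is a vertex and $(v',\overline{v'})$ is minimal. As $Q$ is connected, the first assertion follows. Convexity follows from $Q=\I(v,\overline v)$.

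For an arc inside $Q$ we have $\epsilon(\overline v)=-\epsilon(v)$. Lemma \ref{lem:rect}(i), applied to the triples $(\overline v,v',v)$, shows that $|\epsilon|$ is constant on $Q$. Its value at an end of the arc is one. So no edge of $Q$ has its ends equidistant from $y$, and $Q$ is bipartite. Finally, Lemma \ref{lem:count} with $j=n$ gives $\gamma(\overline v,v)=n\gamma(\overline v,v')$ for each neighbor $v'$ of $v$ in $Q$. Since $\gamma(\overline v,v)=\sum_{v'}\gamma(\overline v,v')$, there are $n$ such neighbors.
\end{proof}

\begin{lemma}\label{lem:cube}
The graph $Q$ is isomorphic to $H(n,2)$.
\end{lemma}
\begin{proof}
For an outward triple $(y,x,x')$ of $\Gamma\cp\Gamma$, let $t$ be the number of walks $y,a,z,a',y$ with $a\in\I_1(y,x)$ and $z\in\I_2(y,x')$. The function $t$ is admissible: step the probe to $a$, step $x$ to $x'$, and let the probe complete the walk. Define $\psi=t-s_2(y,x)-2s_1(y,x)$ if $\partial(y,x')=n$, and $\psi=0$ otherwise. Then $\psi$ is admissible. The vertices $z\in\I_2(y,x)$ contribute $s_2(y,x)$ to $t$. For a split triple there are $s_1(y,x)$ further vertices $z$, each contributing $2$. So $\psi$ vanishes on split triples.

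Now let the triple be critical with $\partial(y,x')=n$, and apply Lemma \ref{lem:antipode} to $\I(y,x')$ in its layer. Put $y'=\overline x$. Then $\I_1(y,x')$ is the disjoint union of $\I_1(y,x)$ and $\{y'\}$. For $z\in\I_2(y,x')$ we have $\partial(z,y')\in\{1,3\}$ and $\partial(z,x)=n-\partial(z,y')$. So $Z=\I_2(y,x')\setminus\I_2(y,x)$ consists of the neighbors of $y'$ in $\I(y,x')$ other than $y$. Thus $|Z|=n-1=s_1(y,x)$. Write $\gamma_z=\gamma(y,z)$. Lemma \ref{lem:count} with $j=2$ gives $\sum_{z\in Z}(\gamma_z^2-4)=0$, whence
\begin{align*}
\psi=\sum_{z\in Z}\bigl(\gamma_z(\gamma_z-1)-2\bigr)=\frac14\sum_{z\in Z}(\gamma_z-2)^2\geq0.
\end{align*}
By Lemma \ref{lem:test}, $\gamma_z=2$ for all $z\in Z$.

Every arc of $Q$ can play the role of $(y,y')$. So any two vertices of $Q$ at distance two have exactly two common neighbors. Fix $y\in Q$, and for $v\in Q$ let $C(v)$ be the set of neighbors of $v$ that are closer to $y$. Let $v'\in C(v)$. Sending $z\in C(v')$ to the second common neighbor of $z$ and $v$ gives an injection $C(v')\to C(v)\setminus\{v'\}$. So $|C(v)|$ increases strictly along each geodesic from $y$ to $\overline y$, from $0$ to $n$. Hence $|C(v)|=\partial(y,v)$, and $\gamma(y,v)=\partial(y,v)!$. By a theorem of Foldes \cite{foldes}, a connected bipartite graph in which any two vertices at distance $j$ are joined by exactly $j!$ geodesics is a hypercube.
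\end{proof}

\begin{proposition}\label{prop:par}
Let $(y,x)$ be minimal, and let $x+e_1,\ldots,x+e_n$ be the neighbors of $x$ in $Q$. Then the vertices of the cube $Q$ are the vectors $x+\sum_{i\in J}e_i$, where $J\subseteq\{1,\ldots,n\}$.
\end{proposition}
\begin{proof}
It suffices to show that for each $w\in X$ the function $\partial(\cdot,w)$ is affine on $Q\cong\{0,1\}^n$. We argue for all minimal pairs in the layer at once, by induction on the distance from $w$ to $Q$. For $w\in Q$ use convexity. Otherwise, by Lemma \ref{lem:antipode} we may assume that $x$ is a vertex of $Q$ nearest to $w$. Let $x+f$ be a neighbor of $x$ that is closer to $w$, so that $x+f\notin Q$. Write $v^i$ for the neighbor of $v\in Q$ in the $i$th coordinate direction.
\medskip

\noindent{\bf Case} $(\overline{x^i},x+f)$ is bad for some $i$. This pair is minimal. Its interval contains the facet $\I(\overline{x^i},x)$ of $Q$, and is closer to $w$. By induction $\partial(\cdot,w)$ is affine on this facet. Since $\partial(v,w)+\partial(\overline v,w)$ does not depend on $v$, the function is affine on the opposite facet, with the same linear part. So it is affine on $Q$.
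\medskip

\noindent{\bf Case} $(\overline{x^i},x+f)$ is good for all $i$. Call $v\in Q$ {\it free} if $v+f\in X\setminus Q$ and $(\overline{v^i},v+f)$ is good for all $i$. Thus $x$ is free. We show that if $v$ is free then so is $v^j$.

The pair $(\overline v,v+f)$ is bad by Lemma \ref{lem:rules}(iii). So $(v+f,\overline{v^j},\overline v)$ is critical, and $v^j+f\in X$ by Lemma \ref{lem:rules}(ii). The sum of the distances from $v^j+f$ to $y$ and $x$ is $n+f(y)+f(x)$, the same as for $v+f$. So $v^j+f\notin Q$. The pair $(\overline v,v^j+f)$ is a translate of $(\overline{v^j},v+f)$, so it is good by Lemma \ref{lem:rules}(i). For $i\neq j$ we have
\begin{align*}
&\partial(\overline{v^{ij}},v+f)\leq n-1\leq\partial(\overline v,v+f)-1\leq\partial(\overline{v^i},v+f),\\
&\partial(\overline{v^i},v^j+f)-\partial(\overline{v^i},v+f)=\partial(\overline{v^i},v^j)-\partial(\overline{v^i},v)=-1.
\end{align*}
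Lemma \ref{lem:moves}(ii), applied to $(\overline{v^i},v+f)$, shows that $(\overline{v^{ij}},v^j+f)$ is good. So $v^j$ is free.

It follows that $Q+f\subseteq X$. The pair $(y+f,x+f)$ is minimal by Lemma \ref{lem:rules}(i). Its interval is the cube $Q+f$, which is closer to $w$. Since $\partial(v+f,w)=\partial(v,w)+f(w)$, induction completes the proof.
\end{proof}

\begin{corollary}\label{cor:exchange}
In Proposition \ref{prop:par}, let $x+f$ be a neighbor of $x$ with $f\neq e_i$. If $(y-e_i,x+f)$ is good, then $x+f+e_i\in X$.
\end{corollary}
\begin{proof}
If $x+f\in Q$, use Proposition \ref{prop:par}. Otherwise $(y,x+f)$ is bad by Lemma \ref{lem:rules}(iii), and Lemma \ref{lem:rules}(ii) applies to $(x+f,y-e_i,y)$.
\end{proof}

\section{A factorization of $\Gamma$}

We keep the notation of Section 6, in a layer that contains a minimal pair. In this section we enlarge one edge of a cube $Q$ to a Cartesian factor of $\Gamma$.

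\begin{definition}
A {\it slab} is a pair $(B,p)$, where $B$ is a connected subgraph of $\Gamma$ with at least one edge and $p\in\mathbb Z^X$ has norm $n-1$, such that $B+p\subseteq X$ and $(b,b+p+e)$ is bad for every arc $(b,b+e)$ of $B$. A slab is {\it full} if $B$ has the largest number of edges among all slabs.
\end{definition}

\noindent The subgraph $B$ is not required to be induced. By Lemma \ref{lem:rules}(i), the pairs $(b,b+p+e)$ are minimal, and it is enough to check one orientation of each edge. A single edge of a cube $Q$ gives a slab, so full slabs exist.
\medskip

\noindent Let $(B,p)$ be a slab and $(b,b+e)$ an arc of $B$. By Proposition \ref{prop:par}, the cube $\I(b,b+p+e)$ is spanned at $b$ by $e$ and further vectors $e_2,\ldots,e_n$ with sum $p$. These further vectors span both $\I(b,b+p)$ at $b$ and $\I(b+e,b+e+p)$ at $b+e$. Since $B$ is connected, they do not depend on the arc. We call them the {\it directions} of the slab. For $J\subseteq\{2,\ldots,n\}$ put $v_J=\sum_{j\in J}e_j$. By Lemma \ref{lem:antipode},
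\begin{align}\label{eq:reflect}
(B+v_J,\;p-2v_J)\quad\hbox{is a slab,}
\end{align}
with directions $-e_j$ $(j\in J)$ and $e_j$ $(j\notin J)$.
\medskip

\noindent We say that $f$ {\it leaves $B$ at} a vertex $x$ of $B$ if $x+f\in X$ and $\{x,x+f\}$ is not an edge of $B$.

\begin{lemma}\label{lem:spread}
Let $(B,p)$ be a full slab. If $f$ leaves $B$ at one vertex, then it does so at every vertex.
\end{lemma}
\begin{proof}
Let $f$ leave $B$ at $x$. The pair $(x+p,x+f)$ is good. Otherwise $x+p+f\in X$ by Lemma \ref{lem:rules}(ii), and adding the edge $\{x,x+f\}$ to $B$ gives a larger slab. Let $(x,x+e)$ be an arc of $B$. Corollary \ref{cor:exchange}, applied to $(x+p+e,x)$, gives $x+e+f\in X$. The pair $(x+e+p,x+e+f)$ is good by Lemma \ref{lem:rules}(i), so $\{x+e,x+e+f\}$ is not an edge of $B$. Thus $f$ leaves $B$ at $x+e$, and we are done since $B$ is connected.
\end{proof}

\begin{lemma}\label{lem:translate}
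Let $(B,p)$ be a full slab, and let $f$ leave $B$. Then $B+f$ is the subgraph of a full slab.
\end{lemma}
\begin{proof}
If $f$ is a direction, use \eqref{eq:reflect}. Assume that it is not. Let $\mathcal J$ be the family of sets $J$ with $B+v_J+f\subseteq X$. By Lemma \ref{lem:spread}, $\emptyset\in\mathcal J$ and no arc of $B$ has the form $(b,b+f)$. The same lemma applied to \eqref{eq:reflect} shows that $J\in\mathcal J$ as soon as $b+v_J+f\in X$ for one vertex $b$ of $B$.

If $\{2,\ldots,n\}\in\mathcal J$, then $(B+f,p)$ is a slab by Lemma \ref{lem:rules}(i). Otherwise choose $J\in\mathcal J$ and $i\notin J$ with $J\cup\{i\}\notin\mathcal J$. Let $(B',p')$ be the slab \eqref{eq:reflect}, and note that $e_i$ is one of its directions. For every arc $(b,b+e)$ of $B'$ we have $b+f\in X$ and $b+f+e_i\notin X$. By Corollary \ref{cor:exchange}, the pair
\begin{align*}
(b+f,\;b+p'+e-e_i)
\end{align*}
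is bad. Its distance is at most $n$, so it is minimal and its interval contains $\I(b,b+p'+e-e_i)$. By Proposition \ref{prop:par}, its interval is spanned at $b+f$ by $-f$, $e$, and the directions of $(B',p')$ other than $e_i$. Hence $(B'+f,\,p'-e_i-f)$ is a slab, and its directions include $-e_j$ for $j\in J$. Applying \eqref{eq:reflect} to these directions gives a slab with subgraph $B'+f-v_J=B+f$.
\end{proof}

\begin{proposition}\label{prop:factor}
If a bad pair exists, then $\Gamma$ is not prime.
\end{proposition}
\begin{proof}
Fix a full slab $(B,p)$. Let $Y$ be the set of vectors $t$ such that $B+t$ is the subgraph of a full slab. Then $0,e_2\in Y$. By Lemma \ref{lem:translate}, an edge at a vertex $b+t$ either belongs to $B+t$, or joins $b+t$ to $b+t'$ with $t'\in Y$. As $\Gamma$ is connected, the map $B\times Y\to X$, $(b,t)\mapsto b+t$ is surjective.

Suppose that $b+t=b'+t'$. Call this vertex $z$, and put $v=b'-b$. Then $z+v=b'+t$ and $z-v=b+t'$ are vertices. By \eqref{eq:eval}, $\Vert v\Vert=v(z)=-v(z)$, so $v=0$. Thus the map is bijective.

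Declare $t,t'\in Y$ adjacent when $\Vert t-t'\Vert=1$. This holds if and only if $b+t\sim b+t'$, for any vertex $b$ of $B$. The above description of the edges now gives $\Gamma\cong B\cp Y$.
\end{proof}

\section{The structure of $\g$ and $\Lambda$}

We return to an arbitrary $k\geq3$, and prove our first two main results.

\begin{theorem}\label{thm:prime}
The Lie algebra $\g$ contains $\SL(\Lambda)$ if and only if $\Gamma$ is prime.
\end{theorem}
\begin{proof}
Assume that $\Gamma$ is prime. By Proposition \ref{prop:factor}, every aligned pair is good. Filter the vector $u$ from Section 5 to the pairs at distance $d$, tensor it with $k-3$ Perron vectors of $\Gamma\cp\Gamma$, and copy the first entry onto the entries $4,\ldots,k$. The result is a nonzero vector of $\Lambda(\Gamma\cp\Gamma)$. It involves only tuples $(y,x,y,\ldots,y)$ with $(y,x)$ aligned at distance $d$. So Proposition \ref{prop:square} applies with $\alpha=\alpha_2$.

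Conversely, let $\Gamma=\Gamma'\cp\Gamma''$, with factors of diameters $d',d''$. By Lemma \ref{lem:basic}(iii), the eigenvalues of ${\rm ad}\,D_{1,2}$ on $\g$ are at most $\max(d',d'')$. On $\SL(\Lambda)$ it has the eigenvalue $d=d'+d''$.
\end{proof}

\begin{theorem}\label{thm:main}
Write $\Gamma=\Gamma_1\cp\cdots\cp\Gamma_r$ with each factor prime. Let $W_1,\ldots,W_s$ represent the isomorphism classes among the modules $\Lambda(\Gamma_1),\ldots,\Lambda(\Gamma_r)$, and let $N_c$ be the number of times that the class of $W_c$ occurs. Then there is an isometric module isomorphism
\begin{align}\label{eq:main}
P_{N_1}(W_1)\otimes\cdots\otimes P_{N_s}(W_s)\to\Lambda.
\end{align}
It identifies $[\g,\g]$ with $\SL(W_1)\oplus\cdots\oplus\SL(W_s)$, acting by derivations.
\end{theorem}
\begin{proof}
Let $\mathfrak h$ be the Lie algebra generated by the $A_i,D_{i,j}$ on $W_1\oplus\cdots\oplus W_s$. It is reductive, and $[\mathfrak h,\mathfrak h]$ projects onto each $\SL(W_c)$ by Theorem \ref{thm:prime}. We claim that $[\mathfrak h,\mathfrak h]=\bigoplus_c\SL(W_c)$.

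Otherwise two of the projections have the same kernel. Then for some $c\neq c'$, the $[\mathfrak h,\mathfrak h]$-module $W_c$ is isomorphic to $W_{c'}$ or its dual. The center of $\mathfrak h$ acts by scalars on both, so this isomorphism intertwines each generator up to an additive constant.

In the dual case, the weights of $W_c$ are the arrays $\kappa-\beta$, where $\kappa$ is fixed and $\beta$ runs over the weights of $W_{c'}$. Comparing the spectra of $D_{i,j}$, we find that the two graphs have a common diameter $d'$ and that $\kappa_{i,j}=d'$. A weight with $(\beta_{1,2},\beta_{1,3},\beta_{2,3})=(d',d',0)$ then yields three vertices with distances $(0,0,d')$, which is impossible.

In the other case, the constant for $D_{i,j}$ is zero because its least eigenvalue is zero on both modules. The constant for $A_i$ is zero because $A_i$ maps the zero weight space into the sum of the other weight spaces. So $W_c\cong W_{c'}$, contrary to their choice. This proves the claim.

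By Schur's lemma, an isomorphism between two fundamental modules can be rescaled to be unitary. We may also assume that it matches the vectors $\rho^{\otimes k}$, since these span the top eigenspaces of $\sum_iA_i$. By Lemma \ref{lem:basic}(iii), $\Lambda$ becomes the submodule of $\bigotimes_cW_c^{\otimes N_c}$ generated by a nonzero vector $\bigotimes_cw_c^{\otimes N_c}$. This vector lies in the image of $\bigotimes_cP_{N_c}(W_c)$ under the maps \eqref{eq:sym}. That image is irreducible by the claim, so it equals $\Lambda$. Finally, $\g$ is the image of $\mathfrak h$, and $\bigoplus_c\SL(W_c)$ acts faithfully.
\end{proof}

\section{The space $\Fix(G)$ and the Hamming graphs}

In this section we compare $\Lambda$ with $\Fix(G)$, and then specialize to distance-regular graphs.

\begin{lemma}\label{lem:fix}
If $\Gamma$ is complete or $|X|\leq k$, then $\Lambda=\Fix(G)$.
\end{lemma}
\begin{proof}
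The sums over the $G$-orbits in $X^k$ form a basis of $\Fix(G)$. If an orbit consists of all the tuples of some weight, then filtering $\rho^{\otimes k}$ gives a positive multiple of its sum. This covers every orbit when $\Gamma$ is complete. For any $\Gamma$, it covers the orbit of a tuple that contains every vertex. If $|X|\leq k$, then every tuple arises from such a tuple by copy operations. These commute with $G$, so they send an orbit sum to a positive multiple of an orbit sum.
\end{proof}

\begin{theorem}\label{thm:fix}
Let $\Gamma_1,\ldots,\Gamma_s$ be pairwise nonisomorphic prime graphs, each of which is complete or has at most $k$ vertices. Let $\Gamma$ be the Cartesian product of $N_c\geq1$ copies of $\Gamma_c$ for $1\leq c\leq s$. Then $\Lambda=\Fix(G)$, and Theorem \ref{thm:main} holds with $W_c=\Lambda(\Gamma_c)$ and these $N_c$. The dimension of $W_c$ is the number of orbits of ${\rm Aut}(\Gamma_c)$ on $k$-tuples of vertices.
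\end{theorem}
\begin{proof}
Suppose that $W_c\cong W_{c'}$. Then the two modules have the same weights, and the same largest eigenvalue for $A_1$. If one of $\Gamma_c,\Gamma_{c'}$ is complete, then so is the other, with the same valency. Otherwise both have at most $k$ vertices, and the weights show that each embeds isometrically in the other. Either way $c=c'$.

The group $G$ contains $G_0=\prod_c{\rm Aut}(\Gamma_c)\wr S_{N_c}$. By Lemma \ref{lem:fix}, the fixed space of $G_0$ is the image of \eqref{eq:main}. So $\Fix(G)\subseteq\Lambda$, and equality holds by Lemma \ref{lem:basic}(i). Lemma \ref{lem:fix} also gives $\dim W_c$.
\end{proof}

\noindent The Hamming graph $H(N,q)$ is the Cartesian product of $N$ copies of $K_q$.

\begin{corollary}\label{cor:hamming}
Let $\Gamma=H(N,q)$ with $N\geq1$ and $q\geq2$. Let $n$ be the number of partitions of a $k$-set into at most $q$ blocks. Then $[\g,\g]\cong\SL_n(\mathbb C)$ and $\Fix(G)\cong P_N(\mathbb C^n)$.

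For $k=3$ we have $n=4$ if $q=2$, and $n=5$ if $q\geq3$. In both cases the subconstituent algebra $T$ is an $\SL_n(\mathbb C)$-module, with isometric module isomorphisms
\begin{align*}
P_N(\mathbb C^n)\to\Fix(G)\to T.
\end{align*}
\end{corollary}
\begin{proof}
Everything except the statement about $T$ follows from Theorem \ref{thm:fix}. Let $\varkappa$ be the base vertex. As in \cite{MT}, send the tuple $(\varkappa,y,z)$ to $|X|^{1/2}$ times the matrix unit at $(y,z)$, and send the other tuples to zero. Since $G$ is vertex-transitive, this maps $\Fix(G)$ isometrically onto the commutant of the stabilizer of $\varkappa$, with the trace form. For Hamming graphs this commutant equals $T$; see \cite{go,GST}. Under this map $A_2,A_3$ become left and right multiplication by $\sf A$, while $D_{1,2},D_{1,3}$ become left and right multiplication by ${\rm diag}(\partial(\varkappa,\cdot))$.
\end{proof}

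\noindent The case $k=3$, $q=2$ is \eqref{eq:MT}. We now give the converse.

\begin{corollary}
Let $k=3$. Then $[\g,\g]\cong\SL_4(\mathbb C)$ if and only if $\Gamma$ is a hypercube. Moreover $[\g,\g]\cong\SL_5(\mathbb C)$ if and only if $\Gamma\cong H(N,q)$ with $q\geq3$.
\end{corollary}
\begin{proof}
A graph of diameter $d$ has at least $3d+1$ weights, coming from the triples with a repeated entry. So a graph whose fundamental module has dimension at most $5$ is complete. Now apply Theorems \ref{thm:main}, \ref{thm:fix} and Corollary \ref{cor:hamming}.
\end{proof}

\noindent For a $Q$-polynomial graph, the maps in \cite{S3} multiply a tuple by a dual eigenvalue instead of a distance. The next result treats such maps. Its hypothesis holds, for instance, when the dual eigenvalues are strictly decreasing.

\begin{corollary}
Let $\Gamma$ be distance-regular, but neither a Hamming graph nor a Doob graph. Let $\theta^*_0,\ldots,\theta^*_d$ be real numbers whose differences $\Delta_h=\theta^*_h-\theta^*_{h-1}$ satisfy $\Delta_h+\Delta_l\neq0$ for $1\leq h,l\leq d$. Let $A^*_{i,j}$ multiply a tuple by $\theta^*_{\partial(x_i,x_j)}$. Then the Lie algebra $\mathfrak l$ generated on $\Lambda$ by the $A_i$ and $A^*_{i,j}$ contains $\SL(\Lambda)$.
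\end{corollary}
\begin{proof}
Suppose that $\Gamma$ is a product of graphs with diameters $d',d''$. Then its intersection numbers satisfy $c_{i+j}=c_i+c_j$ and $a_{i+j}=a_i+a_j$ for $i\leq d'$ and $j\leq d''$. So $c_i=i$ and $a_i=ia_1$ for all $i$. These are the intersection numbers of $H(d,a_1+2)$, and by Egawa's theorem \cite{egawa} a graph with these numbers is a Hamming graph or a Doob graph. Thus $\Gamma$ is prime.

Write $A_i=R+F+L$, where the three terms raise, preserve and lower $\partial(x_i,x_j)$. Under ${\rm ad}\,A^*_{i,j}$ they involve the disjoint sets of eigenvalues $\{\Delta_h\}$, $\{0\}$, $\{-\Delta_h\}$. So $[D_{i,j},A_i]=R-L\in\mathfrak l$, and $\g$ normalizes $\mathfrak l$. By Theorem \ref{thm:prime}, $\mathfrak l$ is an $\SL(\Lambda)$-submodule of $\End(\Lambda)$. It contains a nonscalar map, so it contains $\SL(\Lambda)$.
\end{proof}

\begin{remark}\label{rem:sharp}
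Theorems \ref{thm:prime} and \ref{thm:main} fail for $k=2$. The Shrikhande graph is prime, since each vertex neighborhood is connected. It has the intersection numbers of $H(2,4)$, so for $k=2$ the two graphs have isomorphic fundamental modules, spanned by the three distance matrices. Hence $\g$ is a quotient of a subalgebra of $\mathfrak{gl}_2(\mathbb C)$, and cannot contain $\SL_3(\mathbb C)$.

Nor can $\Lambda$ be replaced by $\Fix(G)$ in Theorem \ref{thm:main}. For $k=3$ and a graph treated in \cite{so6}, each weight space of $\Lambda$ has dimension one. So for a Hadamard graph that is not distance-transitive, $\Lambda$ is a proper submodule of $\Fix(G)$.
\end{remark}

\section{Directions for future research}

Our results reduce the study of $\Lambda$ to prime graphs. They leave the following questions open.

\begin{problem}
For the classical families of distance-regular graphs, find the least $k$ for which $\Lambda=\Fix(G)$.
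\end{problem}

\begin{problem}
For an arbitrary connected graph, determine the Lie algebra generated by the $A_i$ and $D_{i,j}$ on the whole of $V^{\otimes k}$.
\end{problem}

\end{document}
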